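\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Mat}{\textnormal{Mat}}
\newcommand{\sv}{\mathsf{sv}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\W}{\mathbb{W}_N}
\newcommand{\Wc}{\overline{\mathbb{W}}_N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\textnormal{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large\bf ON THE MARKOV PROPERTY OF THE SINGULAR VALUES OF MATRIX BROWNIAN MOTION WITH ARBITRARY INITIAL LAW AND DRIFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_t$ be Brownian motion on real, complex or quaternionic $K\times N$ matrices, let $A$ be an independent random matrix, and let $F$ be a continuous matrix-valued function with $F(0)=0$. We determine all $A$ and $F$ for which the singular values of $A+B_t+F(t)$ form a Markov process, and we give the transition kernel. The drift has to be $F(t)=\min(t,T)M$, and the singular vectors of $A$ have to satisfy an explicit family of moment identities. This extends theorems of Assiotis and Voit, which treat $A=0$ and $F(t)=tM$. For $N=1$ the identities say that the Rogers--Pitman condition holds up to symmetry. We show that for complex matrices this description is false for every $N\ge2$. Finally, we find the exact asymptotics of the non-collision probability of independent Bessel processes with drifts in an arbitrary order, and we identify the conditioned process.
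\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard reasons for a function of a Markov process to be Markovian. Dynkin's criterion works for every initial law. It applies to the singular values of matrix Brownian motion without drift, which were studied in \cite{Bru,KO}. The intertwining criterion of Rogers and Pitman \cite{RP} works for special initial laws. It applies to the norm of a Brownian motion with constant drift started from the origin. Both criteria are only sufficient, so they do not say when the Markov property fails.

Assiotis \cite[Theorem 1.1]{As} extended the result of Rogers and Pitman to the singular values of $B_t+tM$, where $B$ is a complex rectangular matrix Brownian motion started from zero. Voit \cite[Section 3]{Vo}, building on work with Auer \cite{AV}, covered real and quaternionic matrices and, more generally, orbit spaces of compact linear groups. There too the drift is constant and the matrix process starts from zero. In the other direction, Yor and Zambotti \cite{YZ} showed that the norm of a Brownian bridge is in general not a Bessel bridge. For finite Markov chains, finding the initial laws under which a given function is Markovian is the problem of weak lumpability, see \cite{GL,CGRW}. We are not aware of an earlier solution of this problem in the present setting.

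Our main result is a necessary and sufficient condition for the Markov property, for an arbitrary initial law and an arbitrary continuous time-dependent drift. It shows that the only possibility is to follow the process of \cite{As,Vo} up to a deterministic time and the driftless process afterwards. It also shows that, when there is a drift, the zero matrix is the only admissible deterministic starting point.

For random starting points one would expect the admissible laws to be those of Rogers and Pitman, up to the symmetries of the problem. Our second result is that this is true for vectors and false for matrices.

Our third result concerns the description of the same process by non-colliding paths. In \cite[Theorem 1.4]{As} it is obtained by conditioning independent Bessel processes with strictly increasing drifts. The cases of ties and of unordered drifts are left open in \cite[Remark 1.5]{As}. We settle both. The Brownian counterpart is due to Pucha\l a and Rolski \cite{PR}, see also \cite{GR}.

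The three results are stated in the subsections that follow.

\subsection{The matrix process and its singular values}

Fix $K\ge N\ge1$ and $\mathbb F\in\{\R,\mathbb C,\mathbb H\}$, and put $\beta=\dim_\R\mathbb F$. Let $\Mat$ be the space of $K\times N$ matrices over $\mathbb F$. It is a Euclidean space of dimension $d=\beta KN$ with $\ip XY=\Re\,\textnormal{Tr}(X^*Y)$. Let $(B_t;t\ge0)$ be standard Brownian motion on $\Mat$ with $B_0=0$. Write
\[
\W=\{x\in\R^N:0<x_1<\cdots<x_N\},
\]
let $\Wc$ be its closure, and let $\sv(X)\in\Wc$ be the vector of singular values of $X$. We denote matrix units by $E_{ij}$ and identify $b\in\R^N$ with $\sum_ib_iE_{ii}\in\Mat$.

The group $G=\mathbb U_{\mathbb F}(K)\times\mathbb U_{\mathbb F}(N)$ acts by $gX=UXV^*$, where $g=(U,V)$, and its orbits are the level sets of $\sv$. A function is \emph{invariant} if it is constant on orbits. Let $dg$ be the Haar probability measure and $\sigma_X$ the uniform probability measure on the orbit of $X$. Define
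\begin{align}
\J(X,Y)&=\int_Ge^{\ip X{gY}}dg,\nonumber\\
\mathsf k^M_t(X,Y)&=(2\pi t)^{-d/2}\exp\left(-\frac{t|M|^2}{2}-\frac{|X|^2+|Y|^2}{2t}\right)\frac{\J(M,Y)}{\J(M,X)}\,\J(X/t,Y).\label{kdef}
\end{align}
This is a probability density in $Y$. For $x\in\Wc$, let $\mathsf Q^M_t(x,\cdot)$ be the image of $\mathsf k_t^M(x,Y)dY$ under $\sv$. It is the kernel of \cite{As,Vo}. For $\mathbb F=\mathbb C$, $\nu=K-N$ and $m=\sv(M)$, its density is, by \cite[Theorem 1.1]{As},
\begin{equation}\label{detkernel}
q_t^{\nu,m}(x,y)=e^{-t|m|^2/2}\,\frac{\det\left(\phi(m_iy_j)\right)_{i,j=1}^N}{\det\left(\phi(m_ix_j)\right)_{i,j=1}^N}\,\det\left(p_t(x_i,y_j)\right)_{i,j=1}^N .
\end{equation}
Here $\phi(u)=u^{-\nu}I_\nu(u)$, the ratio is extended by continuity in $m$, and
\[
p_t(x,y)=t^{-\nu-1}y^{2\nu+1}e^{-(x^2+y^2)/2t}\phi(xy/t)
\]
is the transition density of the Bessel process of index $\nu$.

The condition on the initial law involves the following differential operators. Let $\mathcal Q$ be the standard real basis of $\mathbb F$, and put $S^q_{ij}=qE_{ij}-\bar qE_{ji}$, a square matrix of size $K$ or $N$ as required. Let $\mathcal R\subset\R^N$ consist of the vectors $e_i$ and $e_j\pm e_i$ for $i<j$. To each $\alpha\in\mathcal R$ we attach a finite subset of the Lie algebra of $G$, described by its action on $\Mat$:
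\begin{align*}
\mathcal Z_{e_j\pm e_i}&=\left\{Y\mapsto (S^q_{ij}Y\pm YS^q_{ij})/\sqrt2:\ q\in\mathcal Q\right\},\\
\mathcal Z_{e_i}&=\left\{Y\mapsto S^q_{ki}Y:\ q\in\mathcal Q,\ N<k\le K\right\}\cup\left\{Y\mapsto qE_{ii}Y:\ q\in\mathcal Q\setminus\{1\}\right\}.
\end{align*}
Set
\[
\Omega_\alpha P(Y)=\sum_{Z\in\mathcal Z_\alpha}\frac{d^2}{ds^2}P(e^{sZ}Y)\Big|_{s=0}.
\]
Let $\mathcal S$ be the span of the polynomials $\Omega_{\alpha_1}\cdots\Omega_{\alpha_n}p$, where $n\ge0$, $\alpha_i\in\mathcal R$, and $p$ is a polynomial in $\Re Y_{11},\dots,\Re Y_{NN}$.

\begin{defn}\label{balanced}
Let $A$ be a random matrix. Write $A=\mathsf g\,\sv(A)$, where given $A$ the element $\mathsf g\in G$ is uniformly distributed among all those with this property. For $M\in\Mat$, the law of $A$ is \emph{$M$-balanced} if, for every $P\in\mathcal S$,
\begin{equation}\label{baleq}
\mathbb E\left[e^{-\ip MA}P(\mathsf g^{-1}M)\,\Big|\,\sv(A)\right]=\frac1{\J(M,A)}\int_GP(gM)\,dg\quad\text{almost surely.}
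\end{equation}
\end{defn}

No integrability is needed, since orbits are compact. Every law is $0$-balanced. For any $M$, mixtures over $a\in\Wc$ of the measures
\[
\Lambda^M(a,dX)=\frac{e^{\ip MX}}{\J(M,a)}\,\sigma_a(dX)
\]
are $M$-balanced. These are the initial laws supplied by the criterion of \cite{RP}, and we call them \emph{Rogers--Pitman laws}. They include the point mass at $0$.

A process is called Markovian if at each time $s\ge0$ its past and future are conditionally independent given its value at $s$. Time-homogeneity is not assumed.

\begin{thm}\label{Main}
Let $A$ be a random element of $\Mat$ independent of $B$, and let $F:[0,\infty)\to\Mat$ be continuous with $F(0)=0$. Put $X_t=A+B_t+F(t)$. Then $(\sv(X_t);t\ge0)$ is Markovian if and only if there are $M\in\Mat$ and $T\in(0,\infty]$ such that
\[
F(t)=\min(t,T)\,M\ \text{ for all }t\ge0,\qquad\text{and the law of $A$ is $M$-balanced.}
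\]
In that case the transition kernel from time $s$ to time $t$ is $\mathsf Q^M_{t-s}$ for $0\le s<t\le T$, and $\mathsf Q^0_{t-s}$ for $T\le s<t$.
\end{thm}

The results of \cite{As,Vo} on singular values are the ``if'' part with $A=0$ and $T=\infty$.

\begin{cor}\label{Det}
\begin{enumerate}[(i)]
\item Suppose that $A$ is deterministic, or that its law is $G$-invariant. Then $\sv(X)$ is Markovian if and only if either $F\equiv0$, or $A=0$ almost surely and $F(t)=\min(t,T)M$ for some $M$ and $T$.
\item The singular values of the Brownian bridge in $\Mat$ between two fixed matrices are Markovian if and only if one of these matrices is zero.
\end{enumerate}
\end{cor}

\subsection{Initial laws beyond the Rogers--Pitman condition}

Let $\Gamma_M$ be the group of all real-linear maps of $\Mat$ which preserve singular values and fix $M$. These maps are isometries, so $\Gamma_M$ is compact. Applying one of them to $A$ does not change the law of $(\sv(A+B_t+tM);t\ge0)$. So the law of $A$ is $M$-balanced whenever its $\Gamma_M$-average is a Rogers--Pitman law. The next theorem concerns the converse.

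\begin{thm}\label{Exotic}
\begin{enumerate}[(i)]
\item Let $N=1$. A law is $M$-balanced if and only if its $\Gamma_M$-average is a Rogers--Pitman law.
\item Let $\mathbb F=\mathbb C$ and $K\ge N\ge2$, and let $M$ be real diagonal with $0<M_{11}<M_{22}$. Put
\[
h(X)=\Im X_{11}\,\Im(XX^*X)_{22}-\Im X_{22}\,\Im(XX^*X)_{11}.
\]
For all small $\varepsilon\ne0$, the measure $(1+\varepsilon h(X))\,\Lambda^M(\sv(M),dX)$ is an $M$-balanced probability measure whose $\Gamma_M$-average is not a Rogers--Pitman law.
\end{enumerate}
\end{thm}

\begin{rmk}
Up to the action of $G$, part (ii) covers every complex $M$ with two distinct non-zero singular values. It shows that Definition \ref{balanced} cannot be replaced by the natural symmetry condition. We do not know a closed-form basis of $\mathcal S$ for general $N$. Operators analogous to the $\Omega_\alpha$ were studied for complex simple Lie algebras by Millson and Toledano Laredo \cite{MTL}, who found that they need not act irreducibly on zero weight spaces.
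\end{rmk}

\subsection{Bessel processes conditioned to never intersect}

Now let $\nu>-1$ be real, with $0$ reflecting if $\nu<0$. The Bessel process with drift $c\ge0$ has transition density $e^{-c^2t/2}\phi(cy)\phi(cx)^{-1}p_t(x,y)$, see \cite{Wa,PY}. Its square is the process $\textnormal{BESQ}_{c^2/2}(2\nu+2)$ of \cite{As}. Under $\mathbb P_x$, let $R=(R_1,\dots,R_N)$ be independent such processes with drifts $m_1,\dots,m_N\ge0$, started from $x\in\W$. Let $\tau$ be the first time that two of them meet.

Let $\hat m$ be the point of $\Wc$ closest to $m$, that is, the isotonic regression of $m$. Put $r_k=\sum_{i\le k}(m_i-\hat m_i)$. The optimality conditions for $\hat m$ are
\begin{equation}\label{KKT}
r_k\ge0,\qquad r_N=0,\qquad r_k(\hat m_{k+1}-\hat m_k)=0\quad(1\le k<N).
\end{equation}
Cut $\{1,\dots,N\}$ after each $k$ with $r_k=0$. This gives $\ell$ intervals, called \emph{blocks}, and on each block $\hat m$ equals the mean of $m$. For $i<j$ define
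\[
n_{ij}=\begin{cases}0,&\hat m_i<\hat m_j,\\ 1,&\hat m_i=\hat m_j>0\text{ and $i,j$ lie in different blocks},\\ 2,&\text{otherwise},\end{cases}
\]
and set
\[
\kappa=\frac12\Big(N-\ell+\sum_{i<j}n_{ij}\Big)-\Big(\nu+\frac12\Big)\,\#\{i:m_i=0<\hat m_i\}.
\]
Finally let $\mathsf V(z)=\prod_{i<j}(z_j^2-z_i^2)$ and $\mathsf h_z(x)=\det(\phi(z_ix_j))_{i,j=1}^N/\mathsf V(z)$, extended by continuity in $z$.

\begin{thm}\label{Cond}
Let $\nu>-1$, $m\in[0,\infty)^N$ and $x\in\W$.
\begin{enumerate}[(i)]
\item There is $C=C(\nu,m)\in(0,\infty)$ such that, as $L\to\infty$,
\[
\mathbb P_x(\tau>L)\sim C\,\frac{\mathsf h_{\hat m}(x)}{\prod_{i=1}^N\phi(m_ix_i)}\,L^{-\kappa}e^{-L|m-\hat m|^2/2}.
\]
\item For each $t$, the law of $(R(s);s\le t)$ given $\{\tau>L\}$ converges in total variation, as $L\to\infty$, to that of the Markov process started from $x$ with transition density $q^{\nu,\hat m}$ from \eqref{detkernel}.
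\end{enumerate}
\end{thm}

\begin{rmk}
If $\nu=K-N$, Theorem \ref{Main} identifies the limit with $\sv(A+B_t+tM)$ over $\mathbb C$, where $\sv(M)=\hat m$ and $A$ has law $\Lambda^M(x,\cdot)$. For weakly increasing drifts $\hat m=m$, as anticipated in \cite[Remark 1.5]{As}. That remark also asks about general one-dimensional diffusions, which we do not treat.
\end{rmk}

\paragraph{Organisation of the paper} Theorem \ref{Main} and Corollary \ref{Det} are proved in Section \ref{S2}, and Theorem \ref{Exotic} in Section \ref{S3}. Section \ref{S4} contains the proof of Theorem \ref{Cond} and does not depend on the other two.

\section{The matrix process and its singular values proofs}\label{S2}

The plan is as follows. Averaging over singular vectors at finitely many times gives continuous positive densities. The Markov property is then a factorisation which holds at every point. In particular it holds when one of the matrices is zero, and there the process forgets its past. This forces both the form of $F$ and the transition kernel. What remains is a linear condition on the initial law, which we convert into \eqref{baleq} by writing the Laplacian in polar coordinates. The averaging of the Cameron--Martin factor over $G$ comes from \cite{As}. The use of a smallest stable space of test functions is familiar from weak lumpability \cite{GL}.

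\subsection{Preliminaries}

Let $\Delta$ be the Laplacian on $\Mat$, let $\gamma_t$ be the density of $B_t$, and let $\mathcal P_t$ be the heat semigroup. Write $\alpha(b)=\ip\alpha b$. Direct multiplication shows that, for $Z\in\mathcal Z_\alpha$ and $b\in\R^N$,
\begin{equation}\label{Zb}
Zb=\alpha(b)E_Z,\qquad Z^2b=-\alpha(b)\,\alpha .
\end{equation}
Here $E_Z$ is $(qE_{ij}\mp\bar qE_{ji})/\sqrt2$, $qE_{ki}$ or $qE_{ii}$ for the three types of $Z$. The matrices $E_Z$ and $E_{11},\dots,E_{NN}$ form an orthonormal basis of $\Mat$.

For smooth $u$ on $G$ put $\Omega_\alpha u(g)=\sum_{Z\in\mathcal Z_\alpha}\frac{d^2}{ds^2}u(ge^{sZ})|_{s=0}$. The notation is consistent: if $u(g)=P(g^{-1}M)$ then $\Omega_\alpha u(g)=(\Omega_\alpha P)(g^{-1}M)$.

\begin{lem}\label{Basic}
\begin{enumerate}[(a)]
\item If $\ip X{gY}$ does not depend on $g\in G$, then $X=0$ or $Y=0$.
\item Let $f$ be continuous on $\Mat^n$, invariant in each variable, and $O(e^{-c\sum|Y_i|^2})$ for some $c>0$. If $\int f\prod_iw_i(Y_i)\,dY_1\cdots dY_n=0$ for all invariant polynomials $w_i$, then $f=0$.
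\item Let $a\in\Wc$ and $b\in\W$. On the orbit of $a$, the function $\ip\cdot b$ has its only maximum at $a$.
\item Let $f$ be smooth on $\Mat$, and let $b\in\R^N$ satisfy $\alpha(b)\neq0$ for all $\alpha\in\mathcal R$. Then
\begin{equation}\label{polar}
(\Delta f)(gb)=\Big(\sum_{i=1}^N\partial_{b_i}^2+\sum_{\alpha\in\mathcal R}\frac{|\mathcal Z_\alpha|}{\alpha(b)}\ip\alpha{\nabla_b}+\sum_{\alpha\in\mathcal R}\frac{\Omega_\alpha}{\alpha(b)^2}\Big)f(gb),
\end{equation}
where $\Omega_\alpha$ acts in the variable $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The constant is $0$, because $X\mapsto-X$ belongs to $G$. One of the values taken is $\ip{\sv(X)}{\sv(Y)}$, which is positive if $X,Y\neq0$.

(b) The average of a monomial over $G^n$ is a product of invariant polynomials, so all moments of $f$ vanish. The Fourier transform of $f$ is entire, and so it is zero.

(c) At a maximiser $Y$ we have $\ip Y{Zb}=0$ for all $Z$. By \eqref{Zb}, $Y$ is real diagonal, and hence a signed permutation of $a$. Since $0<b_1<\dots<b_N$, the rearrangement inequality gives $Y=a$.

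(d) This is the classical polar formula. By \eqref{Zb},
\[
\frac{d^2}{ds^2}f(ge^{sZ}b)\Big|_{s=0}=\alpha(b)^2(\partial_{gE_Z}^2f)(gb)-\alpha(b)\ip\alpha{\nabla_b}f(gb).
\]
Divide by $\alpha(b)^2$ and sum over $Z$.
\end{proof}

Let $0<t_1<\dots<t_n$, and let $g_1,\dots,g_n$ be independent Haar elements, independent of $X$. We call $(g_1X_{t_1},\dots,g_nX_{t_n})$ the \emph{randomised vector}. Given the singular values, its entries are independent and uniform on their orbits. With $t_0=0$, $s_i=t_i-t_{i-1}$ and $g_0Y_0=A$, its density is
\begin{equation}\label{dens}
\mathsf f_{t_1,\dots,t_n}(Y_1,\dots,Y_n)=\mathbb E\int_{G^n}\prod_{i=1}^n\gamma_{s_i}\big(g_iY_i-g_{i-1}Y_{i-1}-F(t_i)+F(t_{i-1})\big)\,dg_1\cdots dg_n .
\end{equation}
This function is continuous and strictly positive. If $\sv(X)$ is Markovian, the randomised vector is a Markov chain. Hence, almost everywhere and then by continuity everywhere,
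\begin{equation}\label{fact}
\mathsf f_{t_1,\dots,t_n}(Y_1,\dots,Y_n)=\mathsf f_{t_1}(Y_1)\prod_{i=2}^n\frac{\mathsf f_{t_{i-1},t_i}(Y_{i-1},Y_i)}{\mathsf f_{t_{i-1}}(Y_{i-1})}.
\end{equation}

\subsection{The drift}

\begin{prop}\label{Drift}
If $\sv(X)$ is Markovian, then $F(t)=\min(t,T)M$ for some $M\in\Mat$ and $T\in(0,\infty]$.
\end{prop}

\begin{proof}
Take four times $0<t_0<t_1<t_2<t_3$. For $i=1,2,3$ put $s_i=t_i-t_{i-1}$ and $D_i=(F(t_i)-F(t_{i-1}))/s_i$, and let $C=D_1-D_2$. We claim that $C=0$ or $D_3=0$.

Expand the squares in \eqref{dens}. Up to positive factors, each depending on only one of $Y_1$ and $Y_3$, the density $\mathsf f_{t_0,t_1,t_2,t_3}(0,Y_1,C,Y_3)$ equals
\begin{equation}\label{three}
\int_Ge^{\ip{D_2-D_3}{gC}}\,\J\big(C+s_2^{-1}gC,\,Y_1\big)\,\J\big(D_3+s_3^{-1}gC,\,Y_3\big)\,dg .
\end{equation}
By \eqref{fact}, this is the product of a function of $Y_1$ and a function of $Y_3$.

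Let $g$ have law proportional to $e^{\ip{D_2-D_3}{gC}}dg$, and let $g',g''$ be independent Haar elements, independent of $g$. Up to a constant, \eqref{three} is the joint Laplace transform of the bounded random matrices
\[
g'(C+s_2^{-1}gC)\qquad\text{and}\qquad g''(D_3+s_3^{-1}gC).
\]
These are therefore independent. Taking squared norms, we see that $\ip C{gC}$ and $\ip{D_3}{gC}$ are independent. The law of $g$ has full support, so the support of this pair is
\[
\{(\ip C{gC},\ip{D_3}{gC}):g\in G\},
\]
and it must be a product set. But $\ip C{gC}=|C|^2$ only when $gC=C$. So the set has exactly one point with first coordinate $|C|^2$, and therefore its second coordinate is constant. The claim follows from Lemma \ref{Basic}(a).

Let $T=\inf\{s\ge0:F\text{ is constant on }[s,\infty)\}$, with $\inf\emptyset=\infty$. If $T=0$ then $F\equiv0$, and we take $M=0$. Otherwise let $0<t_2<T$, and choose $t_3>t_2$ with $F(t_3)\ne F(t_2)$. The claim gives $D_1=D_2$ for all $0<t_0<t_1<t_2$, so $F$ is affine on $(0,t_2]$. Since $t_2<T$ is arbitrary and $F$ is continuous with $F(0)=0$, the result follows.
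\end{proof}

\subsection{The initial law}

Fix $M$ and put $e_M(X)=e^{\ip MX}$. For $\mathbf t=(t_1<\dots<t_n)$ with $t_1>0$ and $\mathbf Y\in\Mat^n$, define, with $t_0=0$, $s_i=t_i-t_{i-1}$ and $g_0Y_0=X$,
\[
\Psi_{\mathbf t,\mathbf Y}(X)=\int_{G^n}e_M(g_nY_n)\prod_{i=1}^n\gamma_{s_i}(g_iY_i-g_{i-1}Y_{i-1})\,dg_1\cdots dg_n .
\]
Let $\mathcal E$ be the smallest vector space of functions which contains $e_M$ and is stable under $\Delta$ and under multiplication by invariant polynomials.

\begin{prop}\label{Null}
Let $a\in\Wc$ and $T\in(0,\infty]$, and let $\eta$ be a finite signed measure on the orbit of $a$. Let $\hat\eta$ be the signed measure on $G$ which is right-invariant under the stabiliser of $a$ and has image $\eta$ under $g\mapsto ga$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\eta(\Psi_{\mathbf t,\mathbf Y})=0$ for all $n$, all $\mathbf Y$ and all $\mathbf t$ with $t_n<T$.
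\item $\eta(f)=0$ for all $f\in\mathcal E$.
\item $\int P(g^{-1}M)\,\hat\eta(dg)=0$ for all $P\in\mathcal S$.
\end{enumerate}
In particular, (i) does not depend on $T$.
\end{prop}

\begin{proof}
\emph{Equivalence of (i) and (ii).} Let $\mathcal L=\frac12\Delta+\ip M\nabla$. This operator lowers the degree of polynomials. For a polynomial $Q$ we have
\[
\tfrac12\Delta(Qe_M)=e_M\big(\mathcal LQ+\tfrac12|M|^2Q\big),\qquad \mathcal P_s(Qe_M)=e^{s|M|^2/2}e_M\,e^{s\mathcal L}Q .
\]
So $\mathcal E$ is stable under $\mathcal P_s$. It is spanned by the functions $e_M\,\mathcal L^{k_1}w_1\cdots\mathcal L^{k_n}w_n$, where the $w_i$ are invariant polynomials and each operator acts on everything to its right. Moreover,
\begin{align*}
\int\Psi_{\mathbf t,\mathbf Y}\prod_iw_i(Y_i)\,d\mathbf Y&=\mathcal P_{s_1}w_1\cdots\mathcal P_{s_n}w_ne_M\\
&=e^{t_n|M|^2/2}e_M\sum_{k_1,\dots,k_n\ge0}\prod_i\frac{s_i^{k_i}}{k_i!}\ \mathcal L^{k_1}w_1\cdots\mathcal L^{k_n}w_n ,
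\end{align*}
and the sum is finite. Integrate against $\eta$. Comparing coefficients in the $s_i$ shows that (i) implies (ii). Conversely, (ii) implies (i) by Lemma \ref{Basic}(b), applied to $\mathbf Y\mapsto\eta(\Psi_{\mathbf t,\mathbf Y})$.

\smallskip
\emph{Proof that (iii) implies (ii).} Let $\mathcal T$ be the closure in $C^\infty(G)$ of the set of functions $g\mapsto P(g^{-1}M)$ with $P\in\mathcal S$. It is stable under each $\Omega_\alpha$ and is annihilated by $\hat\eta$. Consider the smooth functions $f$ on $\Mat$ such that $g\mapsto f(gb)$ lies in $\mathcal T$ for every $b\in\R^N$.

This class contains $e_M$, because $e_M(gb)=\exp(\sum_ib_i\Re Y_{ii})$ with $Y=g^{-1}M$. It is stable under multiplication by invariant polynomials. It is also stable under $\Delta$. Indeed, derivatives of $f(gb)$ in $b$ stay in the closed space $\mathcal T$, so \eqref{polar} gives the claim for a dense set of $b$, and continuity gives it for all $b$. Hence the class contains $\mathcal E$. Taking $b=a$ gives (ii).

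\smallskip
\emph{Proof that (ii) implies (iii).} We first move from the orbit of $a$ to the orbits of points of $\W$, by showing that
\begin{equation}\label{regular}
\int f(gb)\,\hat\eta(dg)=0\qquad\text{for all }f\in\mathcal E,\ b\in\W .
\end{equation}
For every invariant polynomial $w$ we have $\eta(\mathcal P_s(wf))=0$. By Lemma \ref{Basic}(b), it follows that
\[
\int\eta(dX)\int_G\gamma_s(X-gb)f(gb)\,dg=0 .
\]
Substituting $X=ka$ and $g=kh$, this becomes
\[
\int_Ge^{\ip a{hb}/s}\theta(h)\,dh=0,\qquad\text{where }\theta(h)=\int f(khb)\,\hat\eta(dk).
\]
Divide by $\J(a/s,b)$ and let $s\downarrow0$. The normalised weight concentrates on the maximisers of $h\mapsto\ip{h^{-1}a}b$. By Lemma \ref{Basic}(c), these form the stabiliser of $a$. The function $\theta$ is continuous, and on this stabiliser it equals $\theta(1)$ by right-invariance of $\hat\eta$. So $\theta(1)=0$, which is \eqref{regular}.

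Next we separate the operators $\Omega_\alpha$. Let $\mathcal N$ be the span of the functions $c(b)f(gb)$ on $G\times\W$, where $c\in C^\infty(\W)$ and $f\in\mathcal E$. By \eqref{regular}, $\hat\eta$ annihilates $u(\cdot,b)$ for all $u\in\mathcal N$ and $b\in\W$. Consider the invariant polynomials
\begin{equation}\label{pk}
\mathsf p_k(X)=\frac{\textnormal{Tr}\,(X^*X)^{k+1}}{2k+2},\qquad \nabla\mathsf p_k(X)=X(X^*X)^k=:X^{[k]} .
\end{equation}
If $f\in\mathcal E$, then $\frac12\big(\Delta(\mathsf p_kf)-\mathsf p_k\Delta f-f\Delta\mathsf p_k\big)=\ip{\nabla\mathsf p_k}{\nabla f}$ belongs to $\mathcal E$. Its value at $gb$ is $\sum_ib_i^{2k+1}\partial_{b_i}f(gb)$. The matrix $(b_i^{2k+1})$, with $1\le i\le N$ and $0\le k<N$, is invertible on $\W$. Hence $\mathcal N$ is stable under each $\partial_{b_i}$. By \eqref{polar}, it is then stable under $\sum_\alpha\alpha(b)^{-2}\Omega_\alpha$. Taking commutators with the $\partial_{b_i}$, it is stable under
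\begin{equation}\label{comm}
\sum_{\alpha\in\mathcal R}\big(\partial_b^{\,\mathbf j}\,\alpha(b)^{-2}\big)\,\Omega_\alpha\qquad\text{for every multi-index }\mathbf j .
\end{equation}
The rational functions $\alpha^{-2}$ have their poles on distinct hyperplanes, so they are linearly independent. By analyticity, for each fixed $b\in\W$ the coefficient vectors in \eqref{comm} span $\R^{\mathcal R}$. Therefore the space $\mathcal N_b=\{u(\cdot,b):u\in\mathcal N\}$ is stable under each $\Omega_\alpha$.

Differentiating $e_M(gb)$ in $b$ shows that $\mathcal N_b$ contains $p(Y)e^{\ip Yb}$, where $Y=g^{-1}M$ and $p$ is any polynomial in the $\Re Y_{ii}$. So $\hat\eta$ annihilates $\Omega_{\alpha_1}\cdots\Omega_{\alpha_n}\big(p(Y)e^{\ip Yb}\big)$ for all $b\in\W$. Letting $b\to0$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Drift} we may assume that $F(t)=\min(t,T)M$. Let $\rho_a$ be the conditional law of $A$ given $\sv(A)=a$, and put
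\[
\eta_a=e_{-M}\,\rho_a-\J(M,a)^{-1}\sigma_a .
\]
The space $\mathcal S$ has countable dimension. So the law of $A$ is $M$-balanced if and only if $\eta_a$ satisfies condition (iii) of Proposition \ref{Null} for almost every $a$.

Let $t_n\le T$. Expanding the squares in \eqref{dens} shows that the conditional density of the randomised vector given $\sv(A)=a$ is $e^{-t_n|M|^2/2}\rho_a(e_{-M}\Psi_{\mathbf t,\mathbf Y})$. On the other hand, integrating over the group one variable at a time gives
\[
\sigma_a(\Psi_{\mathbf t,\mathbf Y})=\J(M,Y_n)\prod_{i=1}^n\int_G\gamma_{s_i}(Y_i-gY_{i-1})\,dg,\qquad Y_0=a .
\]
Comparing with \eqref{kdef}, we find that the conditional density equals
\begin{equation}\label{key}
\prod_{i=1}^n\mathsf k^M_{s_i}(Y_{i-1},Y_i)+e^{-t_n|M|^2/2}\,\eta_a(\Psi_{\mathbf t,\mathbf Y}),\qquad Y_0=a .
\end{equation}

Suppose that the law of $A$ is $M$-balanced. By Proposition \ref{Null}, the second term in \eqref{key} vanishes for almost every $a$. So $\sv(X)$ is Markovian up to time $T$, with kernel $\mathsf Q^M$. If $T\le s<t$, then $X_t-X_s$ is a Brownian increment independent of the past. The conditional law of $\sv(X_t)$ given $(X_r;r\le s)$ is therefore $\mathsf Q^0_{t-s}(\sv(X_s),\cdot)$. Thus $\sv(X)$ is Markovian with the stated kernels.

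Conversely, suppose that $\sv(X)$ is Markovian, and let $0<r<s<t<T$. Putting the first matrix equal to $0$ in \eqref{dens} gives $\mathsf f_r(0)$ times the density of a process restarted from $0$ at time $r$. For such a process the second term in \eqref{key} is absent, since $\eta_0=0$. Hence
\[
\mathsf f_{r,s}(0,Y)=\mathsf f_r(0)\,\mathsf k^M_{s-r}(0,Y),\qquad \mathsf f_{r,s,t}(0,Y,Y')=\mathsf f_r(0)\,\mathsf k^M_{s-r}(0,Y)\,\mathsf k^M_{t-s}(Y,Y').
\]
Now \eqref{fact} gives $\mathsf f_{s,t}(Y,Y')/\mathsf f_s(Y)=\mathsf k^M_{t-s}(Y,Y')$ for all $0<s<t<T$.

Let $0<s<t_1<\dots<t_n<T$. By the Markov property, the conditional density of the randomised vector given $\sv(A)$ and $\sv(X_s)$ is
\[
\mathsf k^M_{t_1-s}(X_s,Y_1)\prod_{i=2}^n\mathsf k^M_{s_i}(Y_{i-1},Y_i).
\]
As $s\downarrow0$, this converges pointwise to the first term of \eqref{key} with $a=\sv(A)$. By Scheff\'e's lemma it also converges in $L^1(d\mathbf Y)$. So that term is the conditional density given $\sv(A)$. For almost every $a$ we conclude that $\eta_a(\Psi_{\mathbf t,\mathbf Y})=0$ for all rational $\mathbf t$ with $t_n<T$ and almost all $\mathbf Y$. By continuity this holds for all such $\mathbf t$, rational or not, and all $\mathbf Y$. By Proposition \ref{Null}, the law of $A$ is $M$-balanced.
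\end{proof}

\begin{proof}[Proof of Corollary \ref{Det}]
(i) It suffices to show that if $M\ne0$ and the law of $A$ is $M$-balanced, then $A=0$. If $A$ is deterministic, \eqref{baleq} with $P(Y)=\ip Y{\sv(A)}$ gives $\ip MA=0$, and then $P=1$ gives $\J(M,A)=1$. If the law of $A$ is invariant, $P=1$ gives $\J(M,A)=1/\J(M,A)$, so again $\J(M,A)=1$. The function $g\mapsto\ip M{gA}$ has mean zero, so equality holds in Jensen's inequality and this function is constant. Lemma \ref{Basic}(a) gives $A=0$.

(ii) By scaling, take the time interval to be $[0,1]$. The bridge from $A$ to $C$ can be written as $(1-t)(A+B_u+uC)$ with $u=t/(1-t)$. Now apply (i).
\end{proof}

\section{Initial laws beyond the Rogers--Pitman condition proofs}\label{S3}

For $N=1$ the space $\mathcal S$ can be computed directly. For $N\ge2$ we construct a space of polynomials which vanish at $M$ and which is stable under the operations defining $\mathcal E$. Integration by parts then turns each of its elements into a perturbation of $\Lambda^M$ that the singular values cannot detect.

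\begin{proof}[Proof of Theorem \ref{Exotic}(i)]
Put $y=\Re Y_{11}$. Each $Z\in\mathcal Z_{e_1}$ rotates $y$ with one of the other $d-1$ real coordinates of $Y$, and preserves $|Y|$. Hence
\[
\Omega_{e_1}p(y)=(|Y|^2-y^2)p''(y)-(d-1)yp'(y).
\]
So on the sphere $|Y|=|M|$ the elements of $\mathcal S$ are exactly the polynomials in $y$. For $Y=\mathsf g^{-1}M$ we have $\ip MA=|A|y$. Thus \eqref{baleq} says that the conditional law of $\ip MA$ given $|A|$ is the same as under $\Lambda^M(|A|,\cdot)$. Here $\Gamma_M$ is the stabiliser of $M$ in the orthogonal group of $\R^d$, and its orbits are the level sets of $X\mapsto(|X|,\ip MX)$. The result follows.
\end{proof}

From now on $\mathbb F=\mathbb C$ and $K\ge N\ge2$. Recall \eqref{pk}, and put
\[
E=\ii E_{11},\qquad E'=\ii E_{22},\qquad u_k=\ip E{X^{[k]}},\qquad v_k=\ip{E'}{X^{[k]}},\qquad h_{k,l}=u_kv_l-u_lv_k .
\]
Then $h=h_{0,1}$. Let $\mathcal I$ be the span of the products $wh_{k,l}$, where $k,l\ge0$ and $w$ is an invariant polynomial. Every element of $\mathcal I$ vanishes at real diagonal matrices.

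\begin{lem}\label{Module}
The space $\mathcal I$ is stable under $\Delta$ and under the Euler operator $\ip X\nabla$.
\end{lem}

\begin{proof}
The second assertion holds because $\mathcal I$ is spanned by homogeneous polynomials. For the first, let $H_k(X)$ be the Hessian of $\mathsf p_k$, so that $\nabla u_k=H_kE$ and $\nabla v_k=H_kE'$.

At $b\in\W$ we have $H_kE_{ii}=(2k+1)b_i^{2k}E_{ii}$. Differentiating the identity $(e^{sZ}b)^{[k]}=e^{sZ}b^{[k]}$ and using \eqref{Zb} gives
\[
H_kE_Z=\frac{\alpha(b^{[k]})}{\alpha(b)}E_Z,\qquad Z\in\mathcal Z_\alpha .
\]
So all the $H_k(b)$ are diagonal in the same basis. By equivariance and continuity, at every $X$ we have
\begin{equation}\label{Hess}
H_kH_l=H_lH_k,\qquad H_kX^{[j]}=(2k+1)X^{[k+j]} .
\end{equation}

An invariant polynomial restricts on $\R^N$ to a symmetric polynomial in the $b_i^2$, so it is a polynomial in the $\mathsf p_j$. Its gradient is therefore a combination of the $X^{[j]}$ with invariant coefficients. In particular $\nabla\Delta\mathsf p_k=\sum_jw_{kj}X^{[j]}$ for some invariant polynomials $w_{kj}$. Hence $\Delta u_k=\sum_jw_{kj}u_j$ and $\Delta v_k=\sum_jw_{kj}v_j$, with the same coefficients. It follows that
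\[
\Delta h_{k,l}=\sum_jw_{kj}h_{j,l}+\sum_jw_{lj}h_{k,j}+2\ip E{(H_kH_l-H_lH_k)E'},
\]
and the last term is zero by \eqref{Hess}. Also by \eqref{Hess},
\[
\ip{X^{[j]}}{\nabla h_{k,l}}=(2k+1)h_{k+j,l}+(2l+1)h_{k,l+j}.
\]
So each term of $\Delta(wh_{k,l})=h_{k,l}\Delta w+2\ip{\nabla w}{\nabla h_{k,l}}+w\Delta h_{k,l}$ lies in $\mathcal I$.
\end{proof}

The next fact is known. We include the short proof.

\begin{lem}\label{Preserver}
A real-linear map $\Phi$ of $\Mat$ which preserves singular values is complex-linear or conjugate-linear.
\end{lem}

\begin{proof}
The map $\Phi$ is an isometry and preserves rank. Let $X=uv^*$ have rank one. The set $\mathcal C(X)$ of matrices $Y$ such that $Y$ and $X+Y$ both have rank at most one is $\{uv'^*:v'\in\mathbb C^N\}\cup\{u'v^*:u'\in\mathbb C^K\}$. Since $K,N\ge2$, the line $\mathbb CX$ consists exactly of those $Y\in\mathcal C(X)$ for which every matrix in $Y+\mathcal C(X)$ has rank at most one. This description is preserved by $\Phi$, so $\Phi(\mathbb CX)=\mathbb C\Phi(X)$. As $\Phi$ is an isometry, $\Phi(\ii X)=\pm\ii\Phi(X)$. The rank-one matrices form a connected set, so the sign is constant, and they span $\Mat$.
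\end{proof}

\begin{proof}[Proof of Theorem \ref{Exotic}(ii)]
By Lemma \ref{Module}, the space $\gamma_1\mathcal I$ is stable under $\Delta$ and under multiplication by invariant polynomials. For $Q\in\mathcal I$,
\[
\int Q\,e_M\,\gamma_1\,dX=e^{|M|^2/2}\,(e^{\Delta/2}Q)(M)=0,
\]
because $e^{\Delta/2}Q\in\mathcal I$ and $M$ is real diagonal. Repeated integration by parts gives $\int Qf\gamma_1\,dX=0$ for all $Q\in\mathcal I$ and $f\in\mathcal E$. Take $Q=wh$ with $w$ invariant, and apply Lemma \ref{Basic}(b) to $X\mapsto\gamma_1(X)\sigma_X(hf)$. We obtain
\[
\sigma_X(hf)=0\qquad\text{for all }X\in\Mat,\ f\in\mathcal E .
\]
The choice $f=e_M$ shows that the measure in the theorem has mass one, and it is positive for small $\varepsilon$. For this law, the signed measure $\eta_a$ in the proof of Theorem \ref{Main} is a multiple of $h\sigma_M$. It satisfies condition (ii) of Proposition \ref{Null}, so the law is $M$-balanced.

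The elements of $\Gamma_M$ preserve $e_M$. They also preserve $\sigma_M$, which is the normalised surface measure on the orbit. So the $\Gamma_M$-average of the law has density $1+\varepsilon\bar h$ with respect to $\Lambda^M(\sv(M),\cdot)$, where $\bar h$ is the $\Gamma_M$-average of $h$. By Lemma \ref{Preserver}, each element of $\Gamma_M$ sends $\ii M$ to $\pm\ii M$. Since $h$ is even,
\[
\bar h(\ii M)=h(\ii M)=M_{11}M_{22}\,(M_{22}^2-M_{11}^2)\neq0 .
\]
The function $\bar h$ is continuous and $\ii M$ lies on the orbit of $M$. Hence the average differs from $\Lambda^M(\sv(M),\cdot)$, which is the only Rogers--Pitman law on this orbit.
\end{proof}

\section{Bessel processes conditioned to never intersect proofs}\label{S4}

As in the Brownian case \cite{PR,GR}, we apply Laplace's method to the Karlin--McGregor formula. The new features are the boundary at $0$ and the drifts which vanish. We first record the properties of $\mathsf h$ that are needed.

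\begin{lem}\label{hlem}
The function $\mathsf h_z(x)$ is continuous on $(z,x)\in\Wc\times\W$. For a constant $c=c(\nu,N)$ it satisfies
\[
0<\mathsf h_z(x)\le c\,\mathsf V(x)\,e^{c|x||z|}.
\]
Moreover, $q_t^{\nu,z}(x,\cdot)$ is a probability density on $\W$ for all $z\in\Wc$ and $x\in\W$.
\end{lem}

\begin{proof}
Write $\phi(u)=\sum_kc_ku^{2k}$, where $c_k^{-1}=2^{2k+\nu}k!\,\Gamma(k+\nu+1)>0$. The Cauchy--Binet formula gives
\[
\mathsf h_z(x)=\mathsf V(x)\sum_\lambda\Big(\prod_{i=1}^Nc_{\lambda_i+N-i}\Big)s_\lambda(x_1^2,\dots,x_N^2)\,s_\lambda(z_1^2,\dots,z_N^2),
\]
where $\lambda$ runs over partitions with at most $N$ parts and $s_\lambda$ is the Schur polynomial. All terms are non-negative, and the term of the empty partition is positive. We have $s_\lambda(x_1^2,\dots,x_N^2)\le|x|^{2|\lambda|}$, and the ratios $c_{k+1}/c_k$ are bounded. So the series converges locally uniformly and is at most a constant times $\phi(|x||z|)^N$. This proves continuity and the bounds.

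For $z\in\W$, Andr\'eief's identity and $\int_0^\infty p_t(x,y)\phi(z_iy)\,dy=e^{tz_i^2/2}\phi(z_ix)$ give
\[
\int_{\W}\det\left(p_t(x_i,y_j)\right)_{i,j=1}^N\mathsf h_z(y)\,dy=e^{t|z|^2/2}\,\mathsf h_z(x).
\]
By dominated convergence this extends to $z\in\Wc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cond}]
(i) The Karlin--McGregor formula \cite{KM} for driftless Bessel processes, followed by the Doob transform of each coordinate, gives
\begin{equation}\label{KMcG}
\mathbb P_x(R(t)\in dy,\ \tau>t)=e^{-t|m|^2/2}\prod_{i=1}^N\frac{\phi(m_iy_i)}{\phi(m_ix_i)}\,\det\left(p_t(x_i,y_j)\right)_{i,j=1}^Ndy .
\end{equation}
Take $t=L$ and $y=Lz$, and put $\psi_i(u)=u^{2\nu+1}e^{-Lm_iu}\phi(Lm_iu)$. Then
\begin{equation}\label{Laplace}
\mathbb P_x(\tau>L)=\frac{e^{-|x|^2/2L}\,L^{N(\nu+1)}}{\prod_i\phi(m_ix_i)}\int_{\W}\mathsf h_z(x)\,\mathsf V(z)\prod_{i=1}^N\psi_i(z_i)\,e^{-L|z-m|^2/2}\,dz .
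\end{equation}
Summation by parts and \eqref{KKT} give
\begin{equation}\label{quad}
|z-m|^2=|m-\hat m|^2+|z-\hat m|^2+2\sum_{k=1}^{N-1}r_k(z_{k+1}-z_k),
\end{equation}
and every term on the right is non-negative on $\W$.

Fix $\epsilon>0$ smaller than half of every positive $\hat m_i$. We have $e^{-u}\phi(u)=O(1+u)$ on $[0,\infty)$, and $u^{2\nu+1}$ is integrable at $0$. By Lemma \ref{hlem} and \eqref{quad}, the region $|z-\hat m|>\epsilon$ contributes $O(e^{-L|m-\hat m|^2/2-L\epsilon^2/4})$ to \eqref{Laplace}. This is negligible.

On the remaining region we change variables. For each block $I$, with first index $k$, write $z_k=\hat m_k+L^{-1/2}\xi_I$. For each $k$ with $r_k>0$, write $z_{k+1}-z_k=L^{-1}\theta_k$. The Jacobian is $L^{\ell/2-N}$. If $\hat m_i=0$, then $m_i=0$ and $\{i\}$ is a block. The indicator of the region converges almost everywhere to that of the non-empty open set $\mathcal D$ on which
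\begin{itemize}
\item all $\theta_k$ are positive;
\item $\xi_I$ increases along the blocks with a common value of $\hat m$;
\item $\xi_I>0$ for the blocks on which $\hat m=0$.
\end{itemize}
On $\mathcal D$, the factors of the integrand behave as follows as $L\to\infty$.

First, $L^{n_{ij}/2}(z_j^2-z_i^2)$ has a positive limit for each $i<j$. The limit is $\hat m_j^2-\hat m_i^2$ if $\hat m_i<\hat m_j$. It is $2\hat m_i(\xi_{I'}-\xi_I)$ if $\hat m_i=\hat m_j>0$ and $i,j$ lie in different blocks $I,I'$. It is $2\hat m_i(\theta_i+\dots+\theta_{j-1})$ if they lie in the same block, and $\xi_{\{j\}}^2-\xi_{\{i\}}^2$ if $\hat m_i=\hat m_j=0$.

Second, since $\phi(u)\sim(2\pi)^{-1/2}u^{-\nu-1/2}e^u$ as $u\to\infty$,
\begin{align*}
L^{\nu+1/2}\psi_i(z_i)&\to(2\pi)^{-1/2}(\hat m_i/m_i)^{\nu+1/2}&&\text{if }m_i>0,\\
L^{\nu+1/2}\psi_i(z_i)&=\phi(0)\,\xi_{\{i\}}^{2\nu+1}&&\text{if }m_i=\hat m_i=0,\\
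\psi_i(z_i)&\to\phi(0)\,\hat m_i^{2\nu+1}&&\text{if }m_i=0<\hat m_i .
\end{align*}

Third, $\mathsf h_z(x)\to\mathsf h_{\hat m}(x)$, and by \eqref{quad},
\[
e^{L|m-\hat m|^2/2}\,e^{-L|z-m|^2/2}\to\exp\Big(-\frac12\sum_I|I|\,\xi_I^2-\sum_kr_k\theta_k\Big).
\]

For all $L\ge1$, the left side of the last display is at most $\exp(-\frac12\sum_I\xi_I^2-\sum_kr_k\theta_k)$ on the region of integration. The product of the other rescaled factors is bounded there, uniformly in $L\ge 1$, by a polynomial in $|\xi|$ and $|\theta|$ times $\prod_{i:\hat m_i=0}\xi_{\{i\}}^{2\nu+1}$. So dominated convergence applies. The limiting integral is $\mathsf h_{\hat m}(x)$ times a finite positive constant which does not depend on $x$. With $n=\#\{i:m_i=0<\hat m_i\}$, the total power of $L$ is
\[
N(\nu+1)+\Big(\frac\ell2-N\Big)-\frac12\sum_{i<j}n_{ij}-(N-n)\Big(\nu+\frac12\Big)=-\kappa .
\]

(ii) By the Markov property, the conditioned law of $(R(s);s\le t)$ has density
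\[
\mathbf 1_{\{\tau>t\}}\,\frac{\mathbb P_{R(t)}(\tau>L-t)}{\mathbb P_x(\tau>L)}
\]
with respect to $\mathbb P_x$. By (i), this converges almost surely to
\[
\mathbf 1_{\{\tau>t\}}\,e^{t|m-\hat m|^2/2}\,\frac{\mathsf h_{\hat m}(R(t))}{\mathsf h_{\hat m}(x)}\prod_{i=1}^N\frac{\phi(m_ix_i)}{\phi(m_iR_i(t))}.
\]
Taking $z=0$ in \eqref{quad} gives $|m|^2=|m-\hat m|^2+|\hat m|^2$. Together with \eqref{KMcG}, this shows that the limit is the density of the Markov process with transition density $q^{\nu,\hat m}$. It has mean one by Lemma \ref{hlem}, and Scheff\'e's lemma gives convergence in total variation.
\end{proof}

\end{document}
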